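\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\near}{\vartriangleleft}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Pt}{\mathsf{pt}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\On}{\mathsf{on}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\Arc}{\mathsf{arc}}
\newcommand{\impl}{\rightarrow}
\newcommand{\eq}{\leftrightarrow}

\begin{document}

\title{The logic of approximation in Euclidean\\ universes of discourse is not axiomatisable}
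\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In similarity-based reasoning, a proposition holds approximately at a world if it holds at some world that is close enough. We consider worlds that are described by $n$ real attributes and compared by the Euclidean distance. We show that, for every $n \geq 2$, the logic of one approximation operator is $\Pi^1_1$-hard. It is therefore undecidable and has no recursive axiomatisation; it also lacks the finite model property. The result needs no universal modality, no order operators, and no names for points, and the attributes may have bounded ranges. For the strict version of the operator, whose logic is known as the nearness logic of $\R^n$, we prove $\Pi^1_1$-completeness.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Ruspini's approach to approximate reasoning \cite{Rus} rests on one operation. Given a similarity relation on a set of worlds and a degree $c$, a set $A$ is enlarged to the set $U_c(A)$ of the worlds that resemble some member of $A$ at least to the degree $c$. Several logics have been built on this operation. If propositions $\alpha$ and $\beta$ hold on the sets $A$ and $B$, then $\alpha$ entails $\beta$ \emph{approximately} if $A \subseteq U_c(B)$, and \emph{strongly} if $U_c(A) \subseteq B$; see \cite{DPEGG,EGRV}. In the modal account \cite{EGGR}, $U_c$ becomes a connective $\Diamond_c$, which may be nested.

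The general calculi describe arbitrary similarity spaces. In applications, however, a world is usually a tuple of numbers, and the geometry of such tuples supports additional inferences. With this motivation, Vetterlein, Esteva, and Godo \cite{VEG} axiomatised approximate entailment on finite chains and on their products, for a fixed finite set of variables and with the minimum as the means of combining similarities. They asked for logics without their technical constraints, for a treatment of nested operators, and for the complexity of the resulting systems. Behind these questions stands a more basic one: is there a complete calculus for approximate reasoning about numerical attributes?

Consider, for example, flats that are described by their rent and their floor area. After scaling, the set of worlds is a rectangle, that is, a product of two real chains. Let two flats count as similar if their Euclidean distance does not exceed a fixed tolerance. If $\alpha$ says that a flat is on offer and $\beta$ that it suits a customer, then $\Diamond(\alpha \land \lnot\Diamond\lnot\beta)$ says that a similar flat is on offer which suits the customer with a safety margin. We would like to have a calculus that produces exactly the valid statements of this simple language.

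The same question has arisen in the study of logics of metric spaces; see \cite{KSSWZ,WoZa,KWZ} and, for recent work, \cite{HaSh}. Over arbitrary metric spaces, and also over the real line, the operators ``somewhere within a given rational distance'' have a decidable logic \cite{WoZa}. Over the plane, undecidability is known for richer languages, which combine global quantification with further distance operators or with topological ones \cite{KSSWZ,WoZa}. Agnew, Gutierrez-Hougardy, Harding, Shapirovsky, and West \cite{AGHSW} isolated the logic of the single operator ``somewhere at distance less than $1$'', called it the \emph{nearness logic} of $\R^n$, and proved that it decreases strictly with $n$. To our knowledge, neither its decidability nor its axiomatisability has been settled for any $n \geq 2$.

We settle both questions in the negative, for every $n \geq 2$ and for both ``less than $1$'' and ``at most $1$''. The valid formulas form a $\Pi^1_1$-hard set, so that not even a calculus with an oracle for first-order arithmetic could generate them. This holds for $\R^n$ and for every convex subset containing a sufficiently large ball (Theorem \ref{thm:main}). The nearness logic of $\R^n$ is $\Pi^1_1$-complete (Theorem \ref{thm:complete}). Moreover, the finite model property fails, and the lower bound persists without any nesting when approximate and strong entailment are used together (Corollaries \ref{cor:fmp} and \ref{cor:flat}).

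The difficulty is that a formula sees only a bounded part of the space, and that it seems to see this part at a fixed resolution. There is no room for an infinite grid of cells of equal size. Our proof shows that the resolution is in fact unlimited. First, a formula can force a proposition to hold at exactly one point, and this gives us exact circles. Second, passing from a circle to a translate of it and back yields a neighbourhood relation on the circle whose width tends to zero near one point. In a logarithmic coordinate, a short arc becomes a half-line on which this width is exactly constant. Two translates yield the incommensurable widths $\ln 2$ and $\ln 5$, and these suffice to simulate infinite computations.

Section \ref{sec:logic} contains the definitions. In Section \ref{sec:chain}, we simulate counter machines on a half-line. Section \ref{sec:points} shows how regions and points are defined, and Section \ref{sec:product} combines these tools to prove the main results. Section \ref{sec:conclusion} discusses what remains open.

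\section{The Logic of Approximation}
\label{sec:logic}

We fix a dimension $n \geq 2$, and we let $\near$ stand for one of the relations $\leq$ and $<$. Unless we say otherwise, all arguments apply to both choices. We write $B(x,r)$ and $B[x,r]$ for the open and the closed Euclidean ball, and $\be_1, \ldots, \be_n$ for the standard basis of $\R^n$.

\emph{Formulas} are formed from countably many variables and the constants $\bot, \top$ by the Boolean connectives and one unary operator $\Diamond$. We put $\Box = \lnot\Diamond\lnot$. The \emph{depth} of a formula is the maximal nesting of modal operators in it.

\begin{definition}
A \emph{domain} is a non-empty convex set $W \subseteq \R^n$. An \emph{evaluation} in $W$ is a map $e$ from formulas to subsets of $W$ that respects the Boolean operations and satisfies
\[ e(\Diamond\phi) \;=\; \{ x \in W \colon |x-y| \near 1 \text{ for some } y \in e(\phi) \}. \]
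We say that $\phi$ \emph{holds at} $x$ if $x \in e(\phi)$. It is \emph{satisfiable in} $W$ if it holds somewhere under some evaluation. The set of formulas whose negation is not satisfiable in $W$ is denoted by $\Log_\near(W)$.
\end{definition}

Thus $\Log_<(\R^n)$ is the nearness logic of \cite{AGHSW}. If $\near$ is $\leq$, then $\Diamond$ is Ruspini's operator $U_c$ for the similarity $S(x,y) = \exp(-|x-y|)$ and the degree $c = \exp(-1)$. Any other degree strictly between $0$ and $1$ amounts to a rescaling of the domain.

Two facts will be used throughout. By convexity, we have for $k \geq 1$
\begin{equation} \label{fml:iteration}
e(\Diamond^k\phi) \;=\; \{ x \in W \colon |x-y| \near k \text{ for some } y \in e(\phi) \}.
\end{equation}
Furthermore, truth is \emph{local}: whether a formula of depth at most $k$ holds at $x$ depends only on $W \cap B[x,k]$ and on the values of the variables on this set.

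We next recall the problem that we will reduce to satisfiability.

\begin{definition}
A \emph{machine} consists of a finite set of states, an initial state $s_0$, and a finite set of transitions. A transition $d$ has a source state, a target state, and, for each counter $i = 1,2$, a test ``zero'' or ``non-zero'' and an increment $j_i(d) \in \{-1,0,1\}$. If the test is ``zero'', we require $j_i(d) \geq 0$.

A \emph{run} is a sequence $d_0, d_1, \ldots$ of transitions such that $d_0$ has the source $s_0$, the target of $d_t$ is the source of $d_{t+1}$, and the counter values $\nu^i_t = \sum_{t' < t} j_i(d_{t'})$ pass the tests of $d_t$. It is \emph{recurring} if infinitely many $d_t$ have the source $s_0$.
\end{definition}

Up to the format of the instructions, the following result is due to Alur and Henzinger \cite{AlHe}.

\begin{theorem} \label{thm:recurrence}
The set of machines that have a recurring run is $\Sigma^1_1$-hard.
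\end{theorem}

\section{Approximation on a Chain}
\label{sec:chain}

As a preparation, we consider a half-line $H = (h,\infty)$, where $h \in \R$, with two approximation operators. Their widths are
\[ \lambda = \ln 2 \quad\text{and}\quad \mu = \ln 5. \]
Note that $\mu/\lambda$ is irrational and $\mu < 3\lambda$. That incommensurable constants lead to undecidability was discovered by Miller for timed automata \cite{Mil} and by Rabinovich for temporal logic \cite{Rab}. We adapt this idea to a language that cannot refer to the order.

\begin{definition}
\emph{Chain formulas} are formed like formulas, but with two operators $\langle 1 \rangle$ and $\langle 2 \rangle$ in place of $\Diamond$. Under an evaluation $e$ in $H$, they mean ``somewhere in $H$ at distance less than $\lambda$'' and ``somewhere in $H$ at distance less than $\mu$'', respectively.

A \emph{chain statement} is an expression $\forall\phi$, $\exists\phi$, or $\exists^\infty\phi$, where $\phi$ is a chain formula. It is satisfied by $e$ if $e(\phi)$ equals $H$, is non-empty, or is unbounded, respectively.
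\end{definition}

For $\ell = j\lambda + k\mu > 0$ with $j,k \in \N$, the operator $\Diamond_\ell = \langle 1 \rangle^j \langle 2 \rangle^k$ means ``somewhere at distance less than $\ell$''. Let $\Box_\ell$ be its dual. To express exact distances, we use
\[ E_\ell\,\phi \;=\; \lnot\Diamond_\ell\,\phi \land \Box_\lambda\Diamond_{\ell+\lambda}\,\phi. \]
We put $L = 10\lambda + \mu$ and $D = 2L$. A subset of $(h+D,\infty)$ is called \emph{sparse} if any two of its points are at least $2D$ apart.

\begin{lemma} \label{lem:exact}
Let $A = e(\phi)$ and $x \in H$.
\begin{itemize}
\item[\rm (i)] If $\dist(x,A) = \ell$, then $E_\ell\,\phi$ holds at $x$. If $E_\ell\,\phi$ holds at $x$, then $\ell \leq \dist(x,A) < \ell + \lambda$.
\item[\rm (ii)] Let $x \geq h + \lambda$ and let $E_\ell\,\phi$ hold at $x$. If $A$ is disjoint from $(x-\ell-2\lambda,\,x)$, then $x + \ell$ is in the closure of $A$. The same holds with left and right interchanged.
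\item[\rm (iii)] Let $x \geq h+\lambda$, let $A$ be sparse, and let $\ell + 2\lambda \leq D$. Then $E_\ell\,\phi$ holds at $x$ if and only if $x - \ell \in A$ or $x + \ell \in A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) is immediate from the definition and the triangle inequality.

(ii) Let $0 < t < \lambda$. Since $\Diamond_{\ell+\lambda}\,\phi$ holds at $x - \lambda + t$, the set $A$ meets $(x-\ell-2\lambda,\ x+\ell+t)$. It meets neither $(x-\ell-2\lambda,\,x)$ nor $(x-\ell,\,x+\ell)$. Hence it meets $[x+\ell,\ x+\ell+t)$.

(iii) The set $A$ is closed and has at most one point in $(x-D,\,x+D)$. So the ``only if'' part follows from (ii), and the ``if'' part from (i).
\end{proof}

For a variable $q$, we take new variables $q^-, q^+$ and let $\mathrm{Sp}(q)$ consist of the statements
\[ \forall(q \impl E_D\, q^- \land E_D\, q^+), \qquad \forall(q^- \impl \lnot\Diamond_{2D}\, q^+). \]

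\begin{lemma} \label{lem:sparse}
If $e$ satisfies $\mathrm{Sp}(q)$, then $e(q)$ is sparse. Conversely, if $e(q) \subseteq (h+D,\infty)$ and its points are at least $4D$ apart, then $\mathrm{Sp}(q)$ is satisfied by putting $e(q^\pm) = e(q) \pm D$.
\end{lemma}

\begin{proof}
Let $x \in e(q)$. By Lemma \ref{lem:exact}(i), there are $y^\pm \in e(q^\pm)$ whose distances from $x$ lie in $[D, D+\lambda)$. As $|y^+ - y^-| \geq 2D$, they are on opposite sides of $x$, and by symmetry we may assume $y^- < x < y^+$. In particular, $x > h + D$. Every point of $(x,\ x+D+2\lambda)$ has distance less than $2D$ from $y^+$, and so it is not in $e(q^-)$. By Lemma \ref{lem:exact}(ii), $x - D$ is in the closure of $e(q^-)$. Likewise, $x + D$ is in the closure of $e(q^+)$. Therefore any $x'$ with $0 < |x'-x| < 2D$ satisfies $\Diamond_D\, q^-$ or $\Diamond_D\, q^+$, and so it is not in $e(q)$.

The converse follows from Lemma \ref{lem:exact}(i).
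\end{proof}

Let $M$ be a machine. Its steps will be represented by points $x_t$ at intervals of length $L$. A counter value $\nu$ at time $t$ will be represented by a point close to $x_t$ whose offset from $x_t$ is $\nu\mu$ modulo $\lambda$.

We use variables $q_{i,k}$, where $i \in \{0,1,2\}$ and $k$ is taken modulo $9$, and a variable $v_d$ for each transition $d$. For a state $s$, let $v_s$ be the disjunction of the $v_d$ such that $d$ has the source $s$. Let $\iota = q_{0,0} \land q_{1,0} \land q_{2,0} \land v_{s_0}$. The finite theory $\mathcal T_M$ consists of the following statements, for all $k$ and $d$.
\begin{itemize}
\item[(M1)] $\mathrm{Sp}(q_{i,k})$ for $i = 0,1,2$.
\item[(M2)] $\forall(q_{0,k} \impl \lnot\Diamond_L\, q_{0,k'})$ for $k' \neq k$, and $\forall\lnot(v_d \land v_{d'})$ for $d' \neq d$.
\item[(M3)] $\exists\iota$.
\item[(M4)] $\forall\big(q_{0,k} \land v_d \impl E_L(q_{0,k+1} \land v_s)\big)$, where $s$ is the target of $d$.
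\item[(M5)] For $i = 1,2$: $\forall(q_{0,k} \land v_d \impl q_{i,k})$ if the $i$-th test of $d$ is ``zero'', and $\forall(q_{0,k} \land v_d \impl \lnot q_{i,k})$ otherwise.
\item[(M6)] For $i = 1,2$:
\[ \forall\Big(q_{0,k} \land v_d \impl \Box_\lambda\Big(q_{i,k} \impl \bigvee_{m=-3}^{3} E_{L + j_i(d)\mu + m\lambda}\,(q_{i,k+1} \land \Diamond_\lambda\, q_{0,k+1})\Big)\Big). \]
\item[(M7)] $\exists^\infty \big(v_{s_0} \land \bigvee_k q_{0,k}\big)$.
\end{itemize}
Whatever $M$ is, all formulas occurring here have depth less than $50$.

\begin{theorem} \label{thm:chain}
$\mathcal T_M$ is satisfiable in $H$ if and only if $M$ has a recurring run.
\end{theorem}

\begin{proof}
We begin with the ``only if'' part. Let $e$ satisfy $\mathcal T_M$. By (M1), all sets $e(q_{i,k})$ are sparse, and so are their subsets. Every length $\ell$ for which $E_\ell$ occurs in (M4) or (M6) satisfies $\ell + 2\lambda < L + 8\lambda \leq D$. Hence Lemma \ref{lem:exact}(iii) applies to these statements.

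Let $x_0$ be any point of $e(\iota)$. By (M4), there are points $x_t \in e(q_{0,t} \land v_{d_t})$ with $|x_{t+1} - x_t| = L$, where $d_0$ has the source $s_0$ and the target of $d_t$ is the source of $d_{t+1}$. By (M2), $x_{t+2} \neq x_t$, and so all steps have the same direction. Since $H$ is bounded from below, $x_t = x_0 + tL$.

Let $i \in \{1,2\}$ and $\nu^i_t = \sum_{t'<t} j_i(d_{t'})$. We claim that there are points $y_t \in e(q_{i,t})$ such that
\begin{equation} \label{fml:offset}
|y_t - x_t| < \lambda \quad\text{and}\quad y_t - x_t \in \nu^i_t\,\mu + \Z\lambda.
\end{equation}
We put $y_0 = x_0$. Given $y_t$, (M6) provides a length $\ell = L + j_i(d_t)\mu + m\lambda$, a point $y_{t+1} = y_t \pm \ell$ of $e(q_{i,t+1})$, and a point $x \in e(q_{0,t+1})$ with $|x - y_{t+1}| < \lambda$. Then $|x - x_{t+1}| < \ell + 2\lambda + L < 2D$, and hence $x = x_{t+1}$. It follows that $y_{t+1} > x_t + L - \lambda > y_t$. So $y_{t+1} = y_t + \ell$, and (\ref{fml:offset}) holds for $t+1$.

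By sparseness, $q_{i,t}$ holds at $x_t$ if and only if $y_t = x_t$. By (\ref{fml:offset}) and the irrationality of $\mu/\lambda$, this is the case if and only if $\nu^i_t = 0$. Thus (M5) shows that $d_0, d_1, \ldots$ is a run. Finally, any point $x \geq x_0$ of a set $e(q_{0,k})$ has distance less than $L$ from some $x_t$. Then $k \equiv t$ by (M2), and $x = x_t$ by sparseness. By (M7) and (M2), the run is recurring.

For the ``if'' part, let a recurring run be given. Put $x_t = y^0_t = h + 2D + tL$. For $i = 1,2$, let $y^i_t$ be the point of $[x_t,\, x_t+\lambda)$ that is congruent to $x_t + \nu^i_t\,\mu$ modulo $\lambda$. We define
\[ e(q_{i,k}) = \{ y^i_t \colon t \equiv k \ (\mathrm{mod}\ 9) \}, \qquad e(v_d) = \{ x_t \colon d_t = d \}. \]
Since $9L - \lambda \geq 4D$, Lemma \ref{lem:sparse} takes care of (M1). For $i = 1,2$, the only point of $e(q_{i,t})$ at distance less than $\lambda$ from $x_t$ is $y^i_t$, and it equals $x_t$ exactly if $\nu^i_t = 0$. This gives (M5). Moreover, $y^i_{t+1} - y^i_t = L + j_i(d_t)\mu + m\lambda$ for an integer $m$ with $|j_i(d_t)\mu + m\lambda| < \lambda$. Then $|m| \leq 3$, and Lemma \ref{lem:exact}(iii) gives (M6). It also gives (M4). The remaining statements hold by construction.
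\end{proof}

\section{Defining Regions and Points}
\label{sec:points}

We now return to $\R^n$ and to the single operator $\Diamond$. We proceed in two steps: we first prescribe the values of variables up to a small error, and we then remove the error.

\begin{definition}
A \emph{chart} consists of a tolerance $\eta > 0$ and finitely many non-empty bounded sets $F \subseteq \R^n$, called \emph{regions}, each with its own variable $w_F$. An interpretation of these variables in $\R^n$, or an evaluation $e$ extending it, is \emph{fitting} if
\[ F \;\subseteq\; e(w_F) \;\subseteq\; \{ x \colon \dist(x,F) \leq \eta \} \quad\text{for each region $F$.} \]
\end{definition}

The next lemma allows us to restrict attention to fitting evaluations. Its formula $\Lambda$ refines the packing formulas of \cite{AGHSW}. We use the classical fact that a map $f$ of a compact metric space into itself that never decreases distances is a surjective isometry; see \cite[Section 1.6]{BBI}.

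\begin{lemma} \label{lem:chart}
Let a chart be given whose regions lie in $B[0,K]$, where $K \in \N$. There are an integer $N \geq 1$ and formulas $\Lambda$ and $\chi_F$, written in new variables, with the following property. Let $\psi$ be a formula of depth at most $K$ without the new variables, and let $\psi^*$ result from $\psi$ by replacing $\Diamond$ with $\Diamond^N$ and then each $w_F$ with $\chi_F$.
\begin{itemize}
\item[\rm (i)] If $\Lambda \land \psi^*$ is satisfiable in some domain, then $\psi$ holds at $0$ under some fitting evaluation in $\R^n$.
\item[\rm (ii)] If every fitting interpretation of the $w_F$ extends to an evaluation under which $\psi$ holds at $0$, then $\Lambda \land \psi^*$ is satisfiable in every domain that contains a closed ball of radius $N(K+2)$.
\end{itemize}
\end{lemma}

\begin{proof}
When we evaluate $\Lambda$, $\chi_F$, or $\psi^*$, we shrink the domain by the factor $N$. Thus $\Diamond$ refers to the distance $1/N$, and $\Diamond^N$ to the distance $1$. Let $B = B[0,K+2]$, and let $\delta = 1/m$ for an integer $m \geq 3$ such that $5\delta \leq \eta$.

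For each positive multiple $N$ of $m$, choose a finite set $C_N$ in the interior of $B$ such that every point of $B$ is within $1/N$ of $C_N$. Take a variable $z_c$ for each $c \in C_N$, and let $\Lambda_N$ be the conjunction of the formulas
\[ \Diamond^{N(K+2)} z_c \qquad\text{and}\qquad \Box^{N(K+2)}(z_c \impl \lnot\Diamond^t z_{c'}), \]
where $c, c' \in C_N$ and $t$ is an integer with $1 \leq t < N|c-c'|$. Suppose that $\Lambda_N$ holds at $0$ under an evaluation $e$ in some domain, and put
\[ \Gamma \;=\; \{ (c,x) \colon c \in C_N,\ x \in e(z_c),\ |x| \near K+2 \}. \]
By (\ref{fml:iteration}), the first projection of $\Gamma$ is $C_N$, and
\begin{equation} \label{fml:expanding}
|x - x'| \;\geq\; |c - c'| - 1/N \quad\text{for all } (c,x), (c',x') \in \Gamma.
\end{equation}

We claim that there is an $N$ such that, for every $\Gamma$ arising in this way, some orthogonal map $Q$ satisfies $|x - Qc| \leq \delta$ for all $(c,x) \in \Gamma$. Otherwise, choose a counterexample $\Gamma_N$ for each $N$. Along a subsequence, their closures converge in the Hausdorff metric to a compact set $\Gamma_\infty \subseteq B \times B$, whose first projection is $B$. By (\ref{fml:expanding}), a map $B \to B$ whose graph is contained in $\Gamma_\infty$ never decreases distances. It is hence an isometry onto $B$, that is, the restriction of an orthogonal map. Two orthogonal maps cannot differ at exactly one point of $B$. So $\Gamma_\infty$ is itself the graph of an orthogonal map $Q$ on $B$. But then $Q$ has the required property for some $\Gamma_N$, a contradiction.

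We fix such an $N$ and put $\Lambda = \Lambda_N$ and
\[ \chi_F \;=\; \Diamond^{3\delta N} \bigvee \{ z_c \colon c \in C_N,\ \dist(c,F) \leq \delta \}. \]

(i) Let $\Lambda \land \psi^*$ be satisfied under $e$ in $W$. Applying an isometry, we may assume that it holds at $0$ and that $Q$ is the identity. Every point of $B$ is then within $2\delta < 1$ of $W$. This implies $B[0,K+1] \subseteq W$. Indeed, for $x \notin W$ there is, by convexity, a unit vector $u$ with $u \cdot (y - x) \leq 0$ for all $y \in W$, and then $\dist(x+u, W) \geq 1$.

If $x \in F$, there is a pair $(c,y) \in \Gamma$ with $|x-c| \leq \delta$. Then $|x - y| \leq 2\delta$, and so $\chi_F$ holds at $x$. Conversely, let $\chi_F$ hold at $x \in B[0,K]$. Then there are $c$ and $y \in e(z_c)$ with $\dist(c,F) \leq \delta$ and $|x-y| \leq 3\delta$. As $|y| \leq K+1$, we have $(c,y) \in \Gamma$, and hence $\dist(x,F) \leq 5\delta \leq \eta$. Interpreting $w_F$ by $e(\chi_F) \cap B[0,K]$, and the other variables as before, we thus obtain a fitting evaluation. By (\ref{fml:iteration}) and locality, $\psi$ holds at $0$.

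(ii) In $\R^n$, put $e(z_c) = \{c\}$. The same estimates show that the sets $e(\chi_F)$ are a fitting interpretation of the $w_F$. So we can interpret the remaining variables in such a way that $\psi^*$ holds at $0$. Now restrict the variables to a domain $W \supseteq B$. Then $\Lambda$ holds at $0$ by (\ref{fml:iteration}), and $\psi^*$ does so by locality, because $K + 3\delta \leq K+2$.
\end{proof}

In the second step, we obtain a point as the common corner of the $2^n$ parts into which $n$ almost flat hypersurfaces cut a small ball. From now on, let
\[ \epsilon = \frac{1}{200\,n} \quad\text{and}\quad \eta = \epsilon^2. \]

\begin{lemma} \label{lem:point}
Let $c \in B[0,4]$. There are a chart, with tolerance $\eta$ and with regions in $B[0,6]$, and formulas $\Theta_c$, $\Pt_c$, $\In_{c,r}$, $\On_{c,r}$, where $r = 1, 2, \ldots$, such that the following holds.
\begin{itemize}
\item[\rm (i)] If $\Theta_c$ holds at $0$ under a fitting evaluation $e$, then there is an $a \in B[c,\epsilon]$ such that
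\[ e(\Pt_c) = \{a\}, \quad e(\In_{c,r}) = B(a,r), \quad e(\On_{c,r}) = \{ x \colon |x-a| = r \}. \]
\item[\rm (ii)] Every fitting interpretation of the region variables extends to an evaluation under which $\Theta_c$ holds at $0$ and $a = c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the variable of the region $B[c,\epsilon]$, let $p$ be a new variable, and put $\Pt_c = w \land p$.

Consider an orthonormal basis $f = (f_1, \ldots, f_n)$. For each $i$, let $w_i$ be the variable of the region
\[ F_i \;=\; \{ c + f_i + v \colon v \perp f_i,\ |v| \leq 2\epsilon \}, \]
and let $p_i, p'_i$ be new variables. For $\sigma \in \{-1,1\}^n$, we put
\[ \xi_\sigma \;=\; w \land \bigwedge_{\sigma_i = 1} \Diamond(w_i \land p_i) \land \bigwedge_{\sigma_i = -1} \lnot\Diamond(w_i \land p_i), \]
and we define $\xi'_\sigma$ in the same way from the $p'_i$. We abbreviate the two constant sign vectors by $+$ and $-$, and we put $\tau = (1,-1,\ldots,-1)$. Let $\Theta^f$ be the conjunction of
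\begin{gather*}
\Diamond^{10}\Pt_c, \qquad \Diamond^{10}(w_i \land p_i), \qquad \Diamond^{10}(w_i \land p'_i) \qquad (i = 1, \ldots, n), \\
\Box^{10}(\xi_\tau \eq \xi'_\tau), \qquad \Box^{10}(\Pt_c \impl \Box\Diamond\xi_+ \land \Box\Diamond\xi'_-).
\end{gather*}
Let $u_f = (f_1 + \ldots + f_n)/\sqrt n$, and let $U^f$ be the set of unit vectors $u$ with $|u - u_f| \leq 1/(2\sqrt n)$. We choose finitely many bases $f$ such that the sets $U^f$ cover the unit sphere. Each basis has its own variables $p_i, p'_i$, whereas $w$ and $p$ are shared. We define
\[ \Theta_c = \bigwedge_f \Theta^f, \qquad \In_{c,r} = \bigwedge_f \Diamond^r(\xi^f_+ \land \lnot\Pt_c), \qquad \On_{c,r} = \Box\Diamond^{r+1}\Pt_c \land \lnot\In_{c,r}. \]

(i) The set $e(w)$ lies in $B[c,2\epsilon]$, and so the two formulas under $\Box^{10}$ hold throughout $e(w)$. We fix a basis $f$ and use coordinates with origin $c$ and axes $f_1, \ldots, f_n$.

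\emph{The corner.} The set $A_i = e(w_i \land p_i)$ is non-empty. Let $g_i(x) = 1 - \dist(x,A_i)$. Then $\Diamond(w_i \land p_i)$ holds where $g_i > 0$ and fails where $g_i < 0$. For $y \in A_i$, we have $1 - \epsilon^2 \leq |y| \leq 1 + 3\epsilon^2$, and so $|g_i(0)| \leq 3\epsilon^2$. If moreover $|x| \leq 2\epsilon$, then $|y - x - f_i| \leq 5\epsilon$, and hence $(y-x)/|y-x|$ is within $10\epsilon$ of $f_i$. This means that the gradient of $x \mapsto 1 - |x-y| - x_i$ has norm at most $10\epsilon$. Taking the supremum over $y \in A_i$, we see that
\begin{equation} \label{fml:lipschitz}
x \mapsto g_i(x) - x_i \quad\text{is $10\epsilon$-Lipschitz on } B[0,2\epsilon].
\end{equation}

Let $G = (g_1, \ldots, g_n)$. For $|x| \leq \epsilon$, we get $|x - G(x)| \leq 13\sqrt n\,\epsilon^2 \leq \epsilon/2$. Therefore, for $|v| \leq \epsilon/2$, the map $x \mapsto x - G(x) + v$ sends $B[0,\epsilon]$ into itself, and its Lipschitz constant is at most $10\sqrt n\,\epsilon \leq 1/2$. Its fixed point $a_v$ satisfies $G(a_v) = v$ and $|a_v - a_0| \leq 2|v|$. We put $a = a_0$. Taking $v = t\sigma$ for small $t > 0$, we conclude that
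\begin{equation} \label{fml:closure}
a \text{ is in the closure of } e(\xi_\sigma) \setminus \{a\}, \text{ for each } \sigma.
\end{equation}
Now let $x \in e(\xi_\sigma)$ and $v = x - a$. From $\sigma_i g_i(x) \geq 0 = g_i(a)$ and (\ref{fml:lipschitz}) we get $\sigma_i v_i \geq -10\epsilon|v|$, and hence $\sigma_i v_i \geq |v_i| - 20\epsilon|v|$. Summing over $i$ yields
\begin{equation} \label{fml:cone}
\sigma \cdot (x - a) \;\geq\; \tfrac{9}{10}\,|x-a| \quad\text{for all } x \in e(\xi_\sigma).
\end{equation}
In particular, $a$ is the unique point at which $x \mapsto \tau \cdot x$ attains its minimum on the closure of $e(\xi_\tau)$. The same argument yields a corner for the primed formulas. Since $e(\xi_\tau) = e(\xi'_\tau)$, the two corners coincide, and so (\ref{fml:cone}) holds for $\xi'_\sigma$ as well.

\emph{The point.} Let $u \in U^f$. By (\ref{fml:cone}), we have $u \cdot (x-a) \geq 0$ on $e(\xi_+)$ and $u \cdot (x-a) \leq 0$ on $e(\xi'_-)$. Consequently, for $t \geq 0$,
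\begin{equation} \label{fml:nearest}
|x - (a - tu)| \geq t \quad\text{for all } x \in e(\xi_+), \text{ with equality only if } x = a,
\end{equation}
and the same is true for $\xi'_-$ and $a + tu$.

Let $a + v \in e(\Pt_c)$; then $|v| \leq 3\epsilon$. For $t > 1$, the formula $\Diamond\xi_+$ fails at $a - tu$, whereas $\Box\Diamond\xi_+$ holds at $a+v$. Thus $|v + tu| \geq 1$, and in the limit $|v + u| \geq 1$. Using $\xi'_-$, we similarly get $|v - u| \geq 1$. Together, these inequalities give
\[ |u \cdot v| \;\leq\; \tfrac12 |v|^2 \;\leq\; \tfrac32\,\epsilon\,|v| \quad\text{for all } u \in U^f. \]
Assume that $v \neq 0$. Let $u$ be the unit vector in the direction of $u_f \pm v/(4\sqrt n\,|v|)$, with the sign chosen such that $\pm\, u_f \cdot v \geq 0$. Then $u \in U^f$ and $|u \cdot v| \geq |v|/(5\sqrt n) > \frac32\epsilon|v|$, a contradiction. As $e(\Pt_c)$ is non-empty, it equals $\{a\}$. In particular, $a$ is the same for all bases.

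\emph{The balls.} If $|y - a| < r$, then $\In_{c,r}$ holds at $y$ by (\ref{fml:closure}). Otherwise, $y = a - tu$ with $t \geq r$ and $u \in U^f$ for some $f$, and then $\In_{c,r}$ fails at $y$ by (\ref{fml:nearest}). Finally, $\Box\Diamond^{r+1}\Pt_c$ defines $B[a,r]$, for either choice of $\near$. This proves (i).

(ii) Put $e(p) = \{c\}$ and, for each basis, $e(p_i) = F_i$ and $e(p'_i) = F_i \setminus \{c + f_i\}$. In the coordinates used above, a point $x \in B[0,2\epsilon]$ has distance $1 - x_i$ from $F_i$, and this distance is attained only at the orthogonal projection of $x$.

Let $\near$ be $\leq$. On $B[0,2\epsilon]$, the formula $\Diamond(w_i \land p_i)$ then holds exactly if $x_i \geq 0$, and $\Diamond(w_i \land p'_i)$ holds exactly if $x_i \geq 0$ and $x \neq 0$. So $\xi_\sigma$ and $\xi'_\sigma$ agree except at $0$, where $\xi_+$ and $\xi'_-$ hold. Since $n \geq 2$, the vector $\tau$ is not constant, and so $e(\xi_\tau) = e(\xi'_\tau)$. Moreover, $\Box\Diamond\xi_+ \land \Box\Diamond\xi'_-$ holds at $0$.

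Let $\near$ be $<$. Then both formulas hold exactly if $x_i > 0$. Again $e(\xi_\tau) = e(\xi'_\tau)$. The point $0$ is in the closure of $e(\xi_+)$ and of $e(\xi'_-)$, and so it satisfies $\Box\Diamond\xi_+ \land \Box\Diamond\xi'_-$. In both cases, all conjuncts of $\Theta_c$ are verified.
\end{proof}

\section{Approximation on Products of Real Chains}
\label{sec:product}

It remains to find the half-line of Section \ref{sec:chain} within a bounded part of $\R^n$. Let $\theta_0 = 4\arcsin\frac16$, and consider the open arc
\[ T \;=\; \{ 3\cos\theta\;\be_1 + 3\sin\theta\;\be_2 \colon 0 < \theta < \theta_0 \}. \]
Its midpoint $b$ has distance $1$ from both ends. Thus $T$ is the intersection of its circle with $B(b,1)$. To the point $x \in T$ with the angle $\theta$ we assign the coordinate
\[ \kappa(x) \;=\; \ln\cot(\theta/2). \]
Then $\kappa$ is a bijection from $T$ onto $H = (h,\infty)$, where $h = \ln\cot(\theta_0/2)$, and $\kappa(x)$ tends to infinity as $x$ approaches $3\be_1$.

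The factorisation in the next proof reflects a fact known from the discrete bicycle transformation: folding a parallelogram along a diagonal induces a M\"obius map of the circle; see \cite{TaTs}. What matters for us is that one coordinate works for both radii.

\begin{lemma} \label{lem:arc}
Let $x, y \in T$ and $r \in \{1,2\}$. There is a $z \in \R^n$ such that
\[ |z - r\be_1| > 3, \qquad |z - x| \near r, \qquad |z - y| \near r \]
if and only if $|\kappa(x) - \kappa(y)| < \ln\frac{3+r}{3-r}$. This bound is $\lambda$ for $r = 1$ and $\mu$ for $r = 2$.
\end{lemma}

\begin{proof}
Since $|x - y| < 2$, the open convex set $V = B(x,r) \cap B(y,r)$ contains $(x+y)/2$, and its closure is $B[x,r] \cap B[y,r]$. The condition $|z - r\be_1| > 3$ is open. So, for either choice of $\near$, the question is whether $V$ meets the exterior of the sphere $\Sigma$ with centre $r\be_1$ and radius $3$.

Each point of $T$ has distance less than $2$ from $3\be_1$. Its first coordinate is hence greater than $1 \geq r/2$, and so it lies strictly inside $\Sigma$. The same follows for $(x+y)/2$. As $V$ is open and convex, it meets the exterior of $\Sigma$ if and only if it meets $\Sigma$. Now $B(x,r)$ and $B(y,r)$ intersect $\Sigma$ in open caps whose centres lie in the plane spanned by $\be_1$ and $\be_2$. If two caps meet, they do so on a shortest arc between their centres. We may thus assume that
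\[ z \;=\; (r + 3\cos\omega)\,\be_1 + 3\sin\omega\;\be_2, \qquad 0 \leq \omega < 2\pi. \]
If $x$ has the angle $\theta$, then
\begin{align*}
|x - z|^2 - r^2 \;&=\; 18\,(1 - \cos(\theta - \omega)) - 6r\,(\cos\theta - \cos\omega) \\
&=\; 36\sin^2\tfrac{\theta-\omega}{2} + 12r\,\big(\sin^2\tfrac\theta2 - \sin^2\tfrac\omega2\big).
\end{align*}
For $\omega = 0$, this is positive. Otherwise, we put $X = \cot\frac\theta2$ and $Z = \cot\frac\omega2$ and divide by $12\sin^2\frac\theta2\,\sin^2\frac\omega2$. The result is
\[ 3(X-Z)^2 + r(Z^2 - X^2) \;=\; (X - Z)\big((3-r)X - (3+r)Z\big). \]
Since $X > 0$, we have $|x - z| < r$ if and only if $\frac{3-r}{3+r}X < Z < X$. In other words, $Z$ must be positive and $\ln Z$ must lie in the open interval of length $\ln\frac{3+r}{3-r}$ with right end $\kappa(x)$. The intervals belonging to $x$ and to $y$ meet exactly under the stated condition.
\end{proof}

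We next describe this configuration by a formula. Let
\[ P \;=\; \{ 0,\ \be_1,\ 2\be_1,\ 3\be_1,\ b \} \cup \{ 4\be_j \colon 3 \leq j \leq n \}. \]
We apply Lemma \ref{lem:point} to each $c \in P$, using disjoint sets of auxiliary variables, and we unite the charts. Let $\Theta$ be the conjunction of all $\Theta_c$ and of the formulas $\Box^{10}(\Pt_c \impl \On_{c',r})$, for those $c, c' \in P$ whose distance $r$ is a positive integer. We put
\[ \Arc \;=\; \On_{0,3} \land \In_{b,1} \land \bigwedge_{j=3}^n \On_{4\be_j,5}, \qquad \Out_r \;=\; \lnot\In_{r\be_1,3} \land \lnot\On_{r\be_1,3}. \]
We assume that the variables of chain formulas are distinct from those introduced in Section \ref{sec:points}. The translation $\phi \mapsto \phi^\circ$ fixes these variables, commutes with the Boolean connectives, and is otherwise given by
\begin{align*}
(\langle r \rangle\phi)^\circ \;&=\; \Diamond^r\big(\Out_r \land \Diamond^r(\Arc \land \phi^\circ)\big) \qquad (r = 1,2), \\
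(\forall\phi)^\circ \;&=\; \Box^{10}(\Arc \impl \phi^\circ), \\
(\exists\phi)^\circ \;&=\; \Diamond^{10}(\Arc \land \phi^\circ), \\
(\exists^\infty\phi)^\circ \;&=\; \Box^{10}\big(\In_{3\be_1,1} \impl \Diamond(\Arc \land \phi^\circ)\big).
\end{align*}

\begin{lemma} \label{lem:translation}
Let $\Theta$ hold at $0$ under a fitting evaluation $e$. Then there is an isometry $I$ of $\R^n$ with $e(\Arc) = I(T)$ and with the following property. Let $e_H$ be the evaluation in $H$ given by
\[ e_H(q) \;=\; \{ \kappa(x) \colon x \in T,\ I(x) \in e(q) \}. \]
Then $e_H$ satisfies a chain statement $\Phi$ if and only if $\Phi^\circ$ holds at $0$ under $e$. If $e(\Pt_c) = \{c\}$ for all $c \in P$, we may take $I$ to be the identity.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:point}, $e(\Pt_c) = \{a_c\}$ with $|a_c - c| \leq \epsilon$. By $\Theta$, the map $c \mapsto a_c$ preserves integer distances. In particular, $a_0, a_{\be_1}, a_{2\be_1}, a_{3\be_1}$ lie on a line at unit intervals. The vectors $a_{4\be_j} - a_0$ have length $4$, and they are linearly independent, being within $2\epsilon$ of the vectors $4\be_j$. Let $\Pi$ be the two-dimensional plane through $a_0$ that is orthogonal to them. Since $3^2 + 4^2 = 5^2$, a point at distance $3$ from $a_0$ lies in $\Pi$ if and only if it has distance $5$ from every $a_{4\be_j}$. In particular, $a_{3\be_1}$ and $a_b$ lie in $\Pi$.

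Hence there is an isometry $I$ that sends $c$ to $a_c$ for $c = 0, \be_1, 2\be_1, 3\be_1, b$, and it maps the span of $\be_1, \be_2$ onto $\Pi$. We have $e(\Arc) = I(T)$, and $e(\Out_r)$ is the image of $\{ z \colon |z - r\be_1| > 3 \}$. By Lemma \ref{lem:arc} and induction on the chain formula $\phi$, we obtain for $x \in T$ that $\phi^\circ$ holds at $I(x)$ if and only if $\phi$ holds at $\kappa(x)$. As $I(T) \subseteq B(0,10)$, the assertion follows for $\forall\phi$ and $\exists\phi$.

Let $A = \kappa^{-1}(e_H(\phi))$. Then $\exists^\infty\phi$ says that $3\be_1$ is in the closure of $A$. Its translation says that for each $z \in B(3\be_1,1)$ there is an $x \in A$ with $|z - x| \near 1$. The former condition clearly implies the latter. Conversely, letting $z$ tend to $4\be_1$, we find a point of the closure of $A$ at distance at most $1$ from $4\be_1$. This point has norm $3$, and so it is $3\be_1$.
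\end{proof}

We are now ready to prove the main result.

\begin{theorem} \label{thm:main}
Let $n \geq 2$, and let $\near$ be $\leq$ or $<$. There are a number $\rho$ and a computable map $M \mapsto \phi_M$ from machines to formulas of bounded depth such that the following are equivalent:
\begin{itemize}
\item[\rm (a)] $\phi_M$ is satisfiable in some domain in $\R^n$;
\item[\rm (b)] $M$ has a recurring run;
\item[\rm (c)] $\phi_M$ is satisfiable in every domain that contains a closed ball of radius $\rho$.
\end{itemize}
Consequently, for every domain $W$ containing such a ball, and in particular for $W = \R^n$, the logic $\Log_\near(W)$ is $\Pi^1_1$-hard. It is neither decidable nor recursively axiomatisable.
\end{theorem}

\begin{proof}
Choose $K \geq 10$ bounding the depth of $\Theta$ and of the translations of all chain statements of depth less than $50$. We apply Lemma \ref{lem:chart} to our chart and this $K$, and we put $\rho = N(K+2)$ and
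\[ \psi_M \;=\; \Theta \land \bigwedge_{\Phi \in \mathcal T_M} \Phi^\circ, \qquad \phi_M \;=\; \Lambda \land \psi_M^*. \]
The number $N$, the formulas $\Lambda$ and $\Theta$, and the finitely many formulas used in the two translations do not depend on $M$. Hence $\phi_M$ is computable from $M$, and its depth is bounded.

Assume (a). By Lemma \ref{lem:chart}(i), $\psi_M$ holds at $0$ under a fitting evaluation. By Lemma \ref{lem:translation}, $\mathcal T_M$ is satisfiable in $H$. So (b) follows from Theorem \ref{thm:chain}.

Assume (b). By Theorem \ref{thm:chain}, some evaluation $e_H$ satisfies $\mathcal T_M$. By Lemma \ref{lem:point}(ii), any fitting interpretation of the region variables can be extended so that all $\Theta_c$ hold at $0$ and $e(\Pt_c) = \{c\}$. Then $\Theta$ holds at $0$. We put $e(q) = \kappa^{-1}(e_H(q))$ for the variables $q$ of $\mathcal T_M$. By Lemma \ref{lem:translation}, $\psi_M$ holds at $0$, and Lemma \ref{lem:chart}(ii) yields (c).

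Trivially, (c) implies (a). The last assertions follow from Theorem \ref{thm:recurrence}, because $\lnot\phi_M \in \Log_\near(W)$ if and only if $M$ has no recurring run.
\end{proof}

For the nearness logic, this lower bound is optimal, although the variables range over arbitrary sets of points.

\begin{theorem} \label{thm:complete}
For every $n \geq 2$, the logic $\Log_<(\R^n)$ is $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
We have to show that satisfiability is $\Sigma^1_1$. Let $\Diamond\psi_1, \ldots, \Diamond\psi_m$ be the subformulas of $\phi$ that begin with $\Diamond$. Given a truth assignment $v$ to the variables of $\phi$ and a set $J \subseteq \{1, \ldots, m\}$, let $\psi[v,J]$ be the truth value that a subformula $\psi$ receives when $\Diamond\psi_j$ is declared true exactly for $j \in J$.

A \emph{code} is a sequence $(x_t, v_t, J_t)_{t \in \N}$, where the $x_t$ are distinct points of $\R^n$. It determines the sets
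\begin{gather*}
O_j = \bigcup \{ B(x_t,1) \colon \psi_j[v_t,J_t] \text{ is true} \}, \qquad O'_j = \{ x \colon B(x,1) \not\subseteq O_j \}, \\
J(x) = \{ j \colon x \in O_j \}.
\end{gather*}
We call the code \emph{correct} if the following conditions hold:
\begin{itemize}
\item[(C1)] $\phi[v_0,J_0]$ is true, and $J_t = J(x_t)$ for all $t$;
\item[(C2)] for each $x \in \R^n$ there is a $v$ such that $\psi_j[v,J(x)]$ is false whenever $x \in O'_j$.
\end{itemize}
Suppose that $\phi$ holds at $x_0$ under $e$. Extend $x_0$ to a sequence that includes a dense subset of each $e(\psi_j)$, and read off $v_t$ and $J_t$ from $e$. Since the balls are open, $O_j = e(\Diamond\psi_j)$, and the code is correct.

Conversely, given a correct code, define $e$ by using $v_t$ at $x_t$ and an assignment from (C2) at each other point. We show $e(\Diamond\psi_j) = O_j$ by induction on the depth. By the induction hypothesis, $\psi_j$ holds at $x$ if and only if $\psi_j[v,J(x)]$ is true for the assignment $v$ used at $x$. By (C1), the unit balls around those $x_t$ that satisfy $\psi_j$ have the union $O_j$. By (C2), the unit ball around any other point satisfying $\psi_j$ is contained in $O_j$. This completes the induction, and $\phi$ holds at $x_0$.

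It remains to see that correctness is arithmetical in $\phi$ and the code. Call a set \emph{listed} if it is the union of a family of rational open balls that is arithmetical in these data, uniformly. The sets $O_j$ are listed, and finite unions and intersections of listed sets are listed. By compactness, a rational closed ball is contained in a listed set if and only if it is covered by finitely many balls of the list. Whether given rational balls form such a cover is decidable, by Tarski's theorem on the real field. So this containment is arithmetical, and hence so is inclusion between listed sets. Moreover, $O'_j$ is listed, being the union of the rational balls $B(y,s)$ with $0 < s < 1$ and $B[y,1-s] \not\subseteq O_j$.

Now (C1) is plainly arithmetical. Condition (C2) says that a certain Boolean combination of the sets $O_j$ and $O'_j$, computable from $\phi$, is empty. This amounts to finitely many inclusions between listed sets. Thus the existence of a correct code is $\Sigma^1_1$.
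\end{proof}

Undecidability alone does not exclude the finite model property for a logic that is not finitely axiomatisable. Our construction, however, does.

\begin{corollary} \label{cor:fmp}
Let the domain $W$ contain a closed ball of radius $\rho$. Then $\Log_\near(W)$ does not have the finite model property.
\end{corollary}

\begin{proof}
Let $M$ be a deterministic machine that repeats the following forever: it moves the contents of the first counter to the second one and back, increments the first counter, and returns to $s_0$. Its only run $d_0, d_1, \ldots$ is recurring but not ultimately periodic. In particular, $\phi_M$ is satisfiable in $W$.

Put $\iota_0 = \iota$ and $\iota_{t+1} = q_{0,t+1} \land E_L\,\iota_t$. Let $e$ satisfy $\mathcal T_M$. In the proof of Theorem \ref{thm:chain}, we saw that $q_{0,t} \land v_{d_t}$ holds at $x_0 + tL$ for every $x_0 \in e(\iota)$. By Lemma \ref{lem:exact}(iii) and the sparseness of $e(q_{0,t+1})$, induction gives $e(\iota_t) = e(\iota) + tL$. So $e$ satisfies $\exists\iota_t$ and $\forall(\iota_t \impl v_{d_t})$. We claim that
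\begin{equation} \label{fml:fmp}
\phi_M \;\impl\; (\exists\iota_t)^{\circ*} \land \big(\forall(\iota_t \impl v_{d_t})\big)^{\circ*}
\end{equation}
belongs to $\Log_\near(W)$. To respect the bound on the depth, we name $\iota_0, \ldots, \iota_t$ by new variables $g_0, \ldots, g_t$ and add the premises $\forall(g_0 \eq \iota)$ and $\forall(g_{j+1} \eq q_{0,j+1} \land E_L\,g_j)$ for $j < t$. By Lemmas \ref{lem:chart}(i) and \ref{lem:translation}, $\phi_M$ and the translated premises imply, in every domain, the translations of $\exists g_t$ and $\forall(g_t \impl v_{d_t})$. Substituting $\iota_j^{\circ*}$ for $g_j$ makes the added premises valid and yields (\ref{fml:fmp}).

Now suppose that $\phi_M$ holds at some point of a finite Kripke model in which all members of $\Log_\near(W)$ hold everywhere. Let $X_t$ be the extension of $\iota_t^{\circ*}$ in this model. Since $X_{t+1}$ is determined by $X_t$ and by $t$ modulo $9$, the sequence $(X_t)$ is ultimately periodic. By (\ref{fml:fmp}) and the translation of (M2), $X_t = X_{t'}$ implies $d_t = d_{t'}$. Hence the run is ultimately periodic, a contradiction.
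\end{proof}

We finally turn to the entailments mentioned in Section \ref{sec:introduction}. For formulas $\alpha, \beta$ without $\Diamond$, let the approximate entailment $\alpha > \beta$ be satisfied by $e$ if $e(\alpha) \subseteq e(\Diamond\beta)$, and the strong entailment $\alpha \succ \beta$ if $e(\Diamond\alpha) \subseteq e(\beta)$.

\begin{corollary} \label{cor:flat}
Let the domain $W$ contain a closed ball of radius $\rho$. It is $\Pi^1_1$-hard to decide whether a finite set of approximate and strong entailments implies a given approximate entailment in $W$.
\end{corollary}

\begin{proof}
Given $\phi$, take a new variable $p_\psi$ for each subformula $\Diamond\psi$. For a subformula $\chi$, let $\chi'$ result from replacing its outermost subformulas of the form $\Diamond\psi$ with $p_\psi$. The entailments $p_\psi > \psi'$ and $\psi' \succ p_\psi$ together say that $e(p_\psi) = e(\Diamond\psi')$. The set of all of them therefore implies $\phi' > \bot$ if and only if $\phi$ is not satisfiable in $W$.
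\end{proof}

Let us apply these results to the flats of Section \ref{sec:introduction}. Measured in units of the tolerance, the rectangle of rents and floor areas contains a disc of radius $\rho$ as soon as the tolerance is small enough. From then on, every sound and effective calculus for this example is incomplete. This is so although there are only two attributes, both bounded, and only one degree of approximation.

\section{Conclusions}
\label{sec:conclusion}

We have shown that the logic of Euclidean approximation, which is decidable for one real attribute, is $\Pi^1_1$-hard for two or more. The lower bound passes to every richer language over the same domains, for instance to those with several degrees, a universal modality, or the order operators of \cite{VEG}. A complete calculus for approximate reasoning about several numerical attributes must therefore restrict the language or depart from this semantics.

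Several questions remain. For $\Log_\leq(\R^n)$, we have not found a matching upper bound; the proof of Theorem \ref{thm:complete} needs open balls. Our argument also depends on the geometry of circles. It does not cover the maximum norm, which corresponds to combining similarities by the minimum as in \cite{VEG}, and it would be interesting to know for which norms the logic of one approximation operator is decidable. Finally, Corollary \ref{cor:flat} uses both kinds of entailment. We do not know whether approximate entailment alone, without nesting, is decidable over the Euclidean plane.

\end{document}
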